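\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Convergence to Equilibrium\\ for Harmonic Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Dudnikova, Komech and Spohn states that the distribution of an $n$-component harmonic crystal on $\Z^d$, started from a mixing random state, tends to a Gaussian measure as $t\to\infty$. We give a short proof for all $d,n\ge1$. It rests on one integration by parts and one telescoping sum, and uses no stationary phase asymptotics, Bernstein blocks or fourth moments. The condition on the Hessians of the dispersion relations is relaxed to the absence of flat bands. We assume that the squares of the initial data are uniformly integrable, which is automatic for translation-invariant initial measures. This hypothesis is missing from the original statement, and we show by an example that the statement is false without it.
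\end{abstract}

\section{Introduction}

An infinite harmonic crystal relaxes although its normal modes do not interact. Waves spread, so at a late time the state of one cell is a sum of many small contributions from the initial data. If distant parts of the data are nearly independent, this sum should be nearly Gaussian. Our aim is a proof that uses no more than this picture.

We begin with the earlier results. Lanford and Lebowitz \cite{LL} constructed the dynamics and studied its ergodic properties in thermal equilibrium. Boldrighini, Pellegrinotti and Triolo \cite{BPT} proved the convergence for mixing initial measures on the one-dimensional chain. The theorem for any dimension and any number of components is Theorem A of Dudnikova, Komech and Spohn \cite{DKS}.

The proof in \cite{DKS} handles band crossings by the Weierstrass preparation theorem and the stratification of analytic sets. It then obtains a light cone and the decay $t^{-d/2}$ by stationary phase, and cuts the cone into Bernstein's rooms and corridors. Finally it verifies the Lindeberg condition for the rooms through the fourth moment bounds of \cite[Section 9]{DKKS}. The later extensions \cite{DKM,D} follow the same route, and the quantum version \cite{CE} also uses blocks. That spreading and clustering together produce Gaussian states is also the theme of \cite{GK,MS}, where the clustering hypotheses control correlations of all orders.

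We now describe the result and the method. The displacements $u(x,t)\in\R^n$ obey
\begin{equation}\label{eq}
\ddot u(x,t)=-\sum_{y\in\Z^d}V(x-y)u(y,t),\qquad x\in\Z^d .
\end{equation}
Let $\mu_t$ be the law of $Y(t)=(u(\cdot,t),\dot u(\cdot,t))$ for random initial data $Y_0=(u_0,v_0)$. The claim is that $\mu_t$ converges weakly to a Gaussian measure. We keep the three steps of \cite{BPT,DKS}:
\begin{itemize}
\item[\bf I.] compactness of the family $\mu_t$;
\item[\bf II.] convergence of the covariance;
\item[\bf III.] convergence of the characteristic functional.
\end{itemize}
From \cite{DKS} we also take the passage to the dual dynamics, and the idea of discarding a small set of wave numbers at the price of a small variance.

The main simplification is in step {\bf III}. Up to a small error, a linear observable at time $t$ is a sum $\sum_x(Y_0(x),a_t(x))$. We use only two properties of the coefficients:
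\begin{equation}\label{spread}
\sup_t\sum_x|a_t(x)|^2<\infty,\qquad \sup_x|a_t(x)|\to0\quad\text{as }t\to\infty .
\end{equation}
The rate of decay and the location of the wave play no role. For this reason a lemma of Riemann--Lebesgue type, which step {\bf II} needs anyway, replaces the stationary phase analysis. The Gaussian limit then follows from an approximate differential equation for the characteristic function, derived by removing the sites one at a time.

The differential equation is the device of Stein \cite{St} and Tikhomirov \cite{Ti}, applied to random fields by Bolthausen \cite{Bo}. Site-by-site telescoping appears in the versions of Lindeberg's method due to Rio \cite{Ri}, Dedecker \cite{De} and Neumann \cite{Ne}. Central limit theorems close to the one we need are known: see \cite{PU} for sequences with weights as in (\ref{spread}), and \cite{BT} for nonstationary fields. We use none of these results, and prove the required estimate in Section 5. Beyond elementary analysis, the proof of Theorem A quotes three facts: the covariance inequality for mixing $\sigma$-algebras, Prokhorov's theorem, and the fact that the zeros of a nontrivial real-analytic function form a null set.

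Two comments on the hypotheses are in order. First, \cite{DKS} assumes translation invariance of the covariance only, and no moments beyond the second. In that generality the theorem is false (Section 7.1), so some condition has to be added. We add uniform integrability, condition {\bf S4}. It is no restriction for translation-invariant measures, the setting in which the theorem is restated in \cite[Section 3.1]{DS}. Second, since we need no rate in (\ref{spread}), we can allow degenerate Hessians.

Section 2 contains the statements. Steps {\bf I} and {\bf II} are carried out in Section 3, and step {\bf III} in Sections 4--6. The Appendix treats band crossings. Section 7 is not part of the proof. It contains the counterexample and three variants of the hypotheses, among them Rosenblatt mixing.

\section{Main results}

\subsection{Dynamics and dispersion relations}

The phase space $\cH_\alpha$ is the Hilbert space of functions $Y=(u,v):\Z^d\to\R^{2n}$ with
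\[
\|Y\|_{\cH_\alpha}^2=\sum_x(1+|x|^2)^\alpha|Y(x)|^2<\infty .
\]
We write $\hat f(\theta)=\sum_xf(x)e^{ix\theta}$ for $\theta\in\T^d=\R^d/2\pi\Z^d$. The Lebesgue measure $d\theta$ on $\T^d$ is normalized to total mass one. The real $n\times n$ matrices $V(x)$ satisfy the following conditions.
\begin{itemize}
\item[\bf E1] $\|V(x)\|\le Ce^{-c|x|}$ with some $c>0$.
\item[\bf E2] $V(-x)=V(x)^T$.
\item[\bf E3] $\hat V(\theta)\ge0$ for all $\theta$.
\end{itemize}
Thus $\hat V$ is Hermitian and real-analytic. Put $\Omega=\hat V^{1/2}$. Let $s$ be the largest number of distinct eigenvalues of $\Omega(\theta)$, $\theta\in\T^d$, and let $\cC_*$ be the set where there are fewer than $s$. Outside $\cC_*$, denote the eigenvalues by $\omega_1<\dots<\omega_s$ and the spectral projections by $\Pi_1,\dots,\Pi_s$. The next lemma is proved in the Appendix.

\begin{lemma}\label{bands}
The set $\cC_*$ is closed and has measure zero. The functions $\omega_\sigma^2$ and $\Pi_\sigma$ are real-analytic on $\T^d\setminus\cC_*$.
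\end{lemma}

As in \cite{DKS}, the remaining conditions on $V$ concern the local analytic branches of the eigenvalues. A ball here means a nonempty open ball in $\T^d\setminus\cC_*$.
\begin{itemize}
\item[\bf E4] For no $\sigma$ does $\det{\rm Hess}\,\omega_\sigma$ vanish identically on a ball.
\item[\bf E5] For $\sigma\ne\tau$, neither $\omega_\sigma+\omega_\tau$ nor $\omega_\sigma-\omega_\tau$ is constant on a ball.
\end{itemize}
We shall need only the following consequence of {\bf E4}.
\begin{itemize}
\item[\bf E4$'$] No $\omega_\sigma$ is constant on a ball.
\end{itemize}

Recall that a real-analytic function on a connected open set either vanishes identically or vanishes on a set of measure zero \cite{Mi}. By {\bf E4$'$} we have $\omega_1\not\equiv0$, so $\cC_0=\{\det\hat V=0\}$ is a null set. Hence
\[
\cO=\T^d\setminus(\cC_*\cup\cC_0)
\]
is open and of full measure, and all $\omega_\sigma$ are positive and real-analytic on $\cO$.

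Equation (\ref{eq}) reads $\dot Y=\mathcal AY$, where $\mathcal A(u,v)=(v,-V*u)$. The shift by $z$ has norm at most $(1+|z|)^{|\alpha|}$ in $\cH_\alpha$, so $\mathcal A$ is bounded by {\bf E1}. The unique solution is therefore $Y(t)=U(t)Y_0$, where $U(t)=e^{t\mathcal A}$ is a group of bounded operators in $\cH_\alpha$.

\subsection{The mixing coefficient}

Let $\mu_0$ be a Borel probability measure on $\cH_\alpha$, let $Y_0$ have law $\mu_0$, and let $\mu_t$ be the law of $U(t)Y_0$. We write $E$ for the expectation, $\|\cdot\|_p$ for the norm in $L^p(\mu_0)$, and $\Cov(\xi,\eta)=E\xi\eta-E\xi\,E\eta$.

For $A\subset\Z^d$ let $\mathcal F_A$ be the $\sigma$-algebra generated by $Y_0(x)$, $x\in A$. The Ibragimov--Linnik coefficient $\varphi(r)$ is the supremum of $|\mu_0(F\mid G)-\mu_0(F)|$ over $F\in\mathcal F_A$ and $G\in\mathcal F_B$ with $\mu_0(G)>0$ and ${\rm dist}(A,B)\ge r$. We set $\varphi(0)=1$.

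Let $\xi$ be $\mathcal F_A$-measurable and $\eta$ be $\mathcal F_B$-measurable, with ${\rm dist}(A,B)\ge r$. For real variables the classical covariance inequality \cite[Section 1.2.2]{Do} states that
\[
|\Cov(\xi,\eta)|\le2\varphi^{1/p}(r)\|\xi\|_p\|\eta\|_{p'},\qquad 1\le p<\infty,\quad 1/p+1/p'=1 .
\]
Put $\psi=\varphi^{1/2}$, so that $\varphi\le\psi$. The cases $p=2$ and $p=1$ give, also for complex variables,
\begin{align}
|\Cov(\xi,\eta)|&\le C\psi(r)\|\xi\|_2\|\eta\|_2,\label{cov2}\\
|\Cov(\xi,\eta)|&\le C\psi(r)\|\xi\|_1\|\eta\|_\infty.\label{cov1}
\end{align}

\subsection{Statistical conditions and the theorem}

The initial measure is subject to the following conditions.
\begin{itemize}
\item[\bf S0] $EY_0(x)=0$.
\item[\bf S1] $E\,Y_0(x)Y_0(y)^T=q_0(x-y)$. The $n\times n$ blocks of $q_0$ are denoted by $q_0^{ij}$, $i,j=0,1$.
\item[\bf S2] $e_0=E|Y_0(x)|^2<\infty$.
\item[\bf S3] $\int_0^\infty r^{d-1}\varphi^{1/2}(r)\,dr<\infty$.
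\item[\bf S4] $\sup_xE\big[|Y_0(x)|^2;\,|Y_0(x)|>b\big]\to0$ as $b\to\infty$.
\end{itemize}
Conditions {\bf S0}--{\bf S3} are those of \cite{DKS}. They imply {\bf S4} if all $Y_0(x)$ have the same law, or if their moments of some order greater than two are bounded.

Since $\psi$ is nonincreasing, {\bf S3} gives
\begin{equation}\label{sum}
\sum_{z\in\Z^d}\psi(|z|)<\infty .
\end{equation}
By (\ref{cov2}), $q_0$ is then summable and $\hat q_0$ is bounded. On $\cO$ define the $2n\times2n$ matrices
\[
\Lambda=\begin{pmatrix}1&0\\0&\Omega\end{pmatrix},\qquad
\rho=\Lambda^{-1}\hat q_0\Lambda^{-1}=\big(\Omega^{-i}\hat q_0^{ij}\Omega^{-j}\big)_{i,j=0,1}.
\]
The last condition, also from \cite{DKS}, is automatic when $\cC_0$ is empty.
\begin{itemize}
\item[\bf ES] $\|\rho\|\in L^1(\T^d)$.
\end{itemize}

The limit covariance is given on $\cO$ by $\hat q_\infty=\sum_\sigma\Pi_\sigma M_0\Pi_\sigma$, where $\Pi_\sigma$ acts on each block and
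\begin{equation}\label{M0}
M_0=\frac12\begin{pmatrix}
\hat q_0^{00}+\Omega^{-1}\hat q_0^{11}\Omega^{-1}&\hat q_0^{01}-\Omega^{-1}\hat q_0^{10}\Omega\\[1mm]
\hat q_0^{10}-\Omega\,\hat q_0^{01}\Omega^{-1}&\hat q_0^{11}+\Omega\,\hat q_0^{00}\Omega
\end{pmatrix}.
\end{equation}
Let $\cD$ be the space of finitely supported functions $\Psi:\Z^d\to\R^{2n}$. For $\Psi\in\cD$ put $\langle Y,\Psi\rangle=\sum_x(Y(x),\Psi(x))$ and
\[
\cQ_t(\Psi)=E\langle Y(t),\Psi\rangle^2,\qquad
\cQ_\infty(\Psi)=\int\hat\Psi^*\hat q_\infty\hat\Psi\,d\theta .
\]
The characteristic functional of a measure $\mu$ is $\hat\mu(\Psi)=\int e^{i\langle Y,\Psi\rangle}\mu(dY)$.

\begin{thmA}
Let $d,n\ge1$ and $\alpha<-d/2$. Assume {\bf E1}--{\bf E3}, {\bf E4$'$}, {\bf E5}, {\bf S0}--{\bf S4} and {\bf ES}. Then

i) $\mu_t$ converges weakly on $\cH_\alpha$ to a probability measure $\mu_\infty$ as $t\to\infty$;

ii) $\mu_\infty$ is Gaussian and translation-invariant;

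iii) $\hat\mu_\infty(\Psi)=\exp\{-\frac12\cQ_\infty(\Psi)\}$ for $\Psi\in\cD$;

iv) $\mu_\infty$ is invariant under $U(t)$, $t\in\R$.
\end{thmA}

The theorem reduces to two propositions, stated under the same hypotheses.

\begin{pro}\label{P1}
The family $\{\mu_t\}$ is tight in $\cH_\alpha$, and $\cQ_t(\Psi)\to\cQ_\infty(\Psi)$ as $t\to\infty$ for each $\Psi\in\cD$.
\end{pro}

\begin{pro}\label{P2}
For each $\Psi\in\cD$ we have $\hat\mu_t(\Psi)-\exp\{-\frac12\cQ_t(\Psi)\}\to0$ as $t\to\infty$.
\end{pro}

Indeed, by Prokhorov's theorem every sequence $t_k\to\infty$ has a subsequence along which $\mu_t$ converges weakly. The limit has the characteristic functional in {\it iii)}. This determines it, because the coordinates generate the Borel $\sigma$-algebra of $\cH_\alpha$. So {\it i)} and {\it iii)} hold. Assertion {\it ii)} follows since $\cQ_\infty$ is a translation-invariant quadratic form. Finally, $U(\tau)$ is continuous and carries $\mu_t$ to $\mu_{t+\tau}$. Letting $t\to\infty$ gives {\it iv)}.

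\section{Covariance and compactness}

\subsection{An oscillatory integral}

\begin{lemma}\label{osc}
Let $F:\cO\to\R$ be real-analytic, $h\in L^1(\cO)$, and
\[
I(t,x)=\int_\cO e^{i(tF(\theta)-x\theta)}h(\theta)\,d\theta,\qquad x\in\Z^d .
\]

i) If $F$ is not constant on any ball, then $I(t,0)\to0$ as $t\to\infty$.

ii) If $\nabla F$ is not constant on any ball, then $\sup_x|I(t,x)|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Since $|I|\le\int|h|\,d\theta$, we may assume $h\in C_0^\infty(\cO)$. Put $w=\nabla F-x/t$. For $\delta>0$ the exponential $\mathcal E=e^{i(tF-x\theta)}$ satisfies
\[
\mathcal E=\frac{\delta}{\delta+|w|^2}\,\mathcal E+\frac1{it}\,\frac{w\cdot\nabla\mathcal E}{\delta+|w|^2}.
\]
Integrate the second term by parts. The map $w\mapsto w/(\delta+|w|^2)$ and its derivative are bounded on $\R^d$. Hence, with $C_\delta$ independent of $x$ and $t$,
\[
|I(t,x)|\le H_\delta(x/t)+\frac{C_\delta}t,\qquad
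H_\delta(v)=\int_\cO\frac{\delta\,|h|}{\delta+|\nabla F-v|^2}\,d\theta .
\]
As $\delta\downarrow0$, $H_\delta(v)$ decreases to the integral of $|h|$ over $\{\nabla F=v\}$. By analyticity this set is null for $v=0$ in case {\it i)}, and for every $v$ in case {\it ii)}. In the latter case $H_\delta\to0$ uniformly by Dini's theorem, since each $H_\delta$ is continuous and vanishes at infinity. It remains to let $t\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Convergence of the covariance}

For a finitely supported real sequence $a$, condition {\bf S1} gives
\begin{equation}\label{var}
E\langle Y_0,a\rangle^2=\int\hat a^*\hat q_0\,\hat a\,d\theta .
\end{equation}
Since $\hat q_0$ is bounded, the series $\langle Y_0,a\rangle$ converges in $L^2(\mu_0)$ for every real $a\in\ell^2$, and (\ref{var}) remains true.

The operator $U(t)$ is the convolution with a real, rapidly decreasing kernel $G_t$, whose Fourier transform is the smooth function
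\[
\hat G_t=e^{t\hat{\mathcal A}},\qquad
\hat{\mathcal A}=\begin{pmatrix}0&1\\-\hat V&0\end{pmatrix}.
\]
Therefore
\begin{equation}\label{dual}
\langle Y(t),\Psi\rangle=\langle Y_0,\Phi_t\rangle,\qquad\hat\Phi_t=\hat G_t^*\hat\Psi .
\end{equation}
By (\ref{var}), $\cQ_t(\Psi)=\int\hat\Psi^*\hat q_t\hat\Psi\,d\theta$ with $\hat q_t=\hat G_t\hat q_0\hat G_t^*$.

On $\cO$ we have $\Lambda^{-1}\hat{\mathcal A}\Lambda=J\Omega$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. This matrix is anti-Hermitian. Its eigenvalues $i\omega_k$ and orthogonal spectral projections $P_k$, $k=\pm1,\dots,\pm s$, are given by
\[
\omega_{\pm\sigma}=\pm\omega_\sigma,\qquad P_{\pm\sigma}=\tfrac12(1\mp iJ)\Pi_\sigma .
\]
Consequently
\begin{equation}\label{modes}
\hat G_t=\sum_ke^{i\omega_kt}\Lambda P_k\Lambda^{-1},\qquad
\hat q_t=\sum_{k,l}e^{i(\omega_k-\omega_l)t}\Lambda P_k\,\rho\,P_l\Lambda .
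\end{equation}
Each term of $\hat q_t$ is integrable by {\bf ES}, and
\begin{equation}\label{dom}
\|\hat q_t(\theta)\|\le C\|\rho(\theta)\|,\qquad t\in\R,\quad\theta\in\cO .
\end{equation}
For $k\ne l$ the phase $\omega_k-\omega_l$ is not constant on any ball. This is {\bf E4$'$} if $k=-l$, and {\bf E5} otherwise. By Lemma \ref{osc}~{\it i)} the contribution of these terms to $\cQ_t(\Psi)$ tends to zero. The terms with $k=l$ add up to
\[
\sum_\sigma\Pi_\sigma\,\tfrac12\Lambda(\rho+J\rho J^*)\Lambda\,\Pi_\sigma=\sum_\sigma\Pi_\sigma M_0\Pi_\sigma=\hat q_\infty .
\]
Thus $\cQ_t(\Psi)\to\cQ_\infty(\Psi)$.

\subsection{Compactness}

Choose $\beta$ with $\alpha<\beta<-d/2$. By (\ref{dom}), $E|Y(x,t)|^2=\int\tr\hat q_t\,d\theta$ is bounded uniformly in $x$ and $t$. Hence $\sup_tE\|Y(t)\|_{\cH_\beta}^2<\infty$. Closed balls of $\cH_\beta$ are compact in $\cH_\alpha$, so Markov's inequality gives tightness. Proposition \ref{P1} is proved.\qed

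\section{Spreading of the dual solution}

Fix $\Psi\in\cD$ and $\varepsilon>0$. The factor $\Lambda^{-1}$ in (\ref{modes}) is unbounded near $\cC_0$, and this is the only singularity that we remove. Let $g$ be the indicator of $\{\det\hat V\ge\varepsilon\}$, and define the sequence $a_t$ by
\begin{equation}\label{at}
\hat a_t=g\,\hat\Phi_t .
\end{equation}
Since $\hat V(-\theta)=\hat V(\theta)^T$, the function $g$ is even and $a_t$ is real. If $\cC_0$ is empty, then $a_t=\Phi_t$ for small $\varepsilon$.

\begin{lemma}\label{decay}
The sequences $a_t$ satisfy (\ref{spread}).
\end{lemma}

\begin{proof}
By (\ref{dual}) and (\ref{modes}),
\[
a_t(x)=\sum_k\int_\cO e^{-i(\omega_kt+x\theta)}h_k\,d\theta,\qquad h_k=g\,\Lambda^{-1}P_k\Lambda\hat\Psi .
\]
The functions $h_k$ are bounded, so Parseval's identity gives the first part of (\ref{spread}).

The second part follows from Lemma \ref{osc}~{\it ii)} once we know that no $\omega_\sigma$ is affine on a ball. Suppose that $\omega_\sigma(\theta)=v\theta+c$ on a ball. The function $\det\big(\hat V(\theta)-(v\theta+c)^2\big)$ is real-analytic on $\R^d$ and vanishes on a ball, hence everywhere. So $(v\theta+c)^2\le\max\|\hat V\|$ for all $\theta\in\R^d$. This forces $v=0$, contrary to {\bf E4$'$}.
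\end{proof}

\section{A central limit estimate}

Put $m(u)=u^2\min(1,u)$ for $u\ge0$. This function is increasing, and $m(cu)\le c^3m(u)$ for $c\ge1$.

\begin{lemma}\label{clt}
For each $x\in\Z^d$ let $\xi_x$ be a real $\mathcal F_{\{x\}}$-measurable variable of mean zero. Put
\[
K=\sum_x\|\xi_x\|_2^2,\qquad L=\sum_xE\,m(|\xi_x|),
\]
and assume $K<\infty$. Then $S=\sum_x\xi_x$ converges in $L^2(\mu_0)$, and for every $r\ge1$
\begin{equation}\label{main}
\big|Ee^{iS}-e^{-ES^2/2}\big|\le CK\sum_{z\in\Z^d}\psi\big(\max(|z|,r)\big)+C_rL .
\end{equation}
Here $C$ is an absolute constant, and $C_r$ depends only on $r$ and $d$.
\end{lemma}

\begin{proof}
By (\ref{cov2}) and (\ref{sum}), $E(\sum_{x\in A}\xi_x)^2\le{\rm const}\sum_{x\in A}\|\xi_x\|_2^2$ for all finite sets $A$. So the series converges, and it suffices to prove (\ref{main}) when only finitely many $\xi_x$ are nonzero.

{\it Step i) A differential equation.} Let $f(\lambda)=Ee^{i\lambda S}$ for $0\le\lambda\le1$. Integrating the derivative of $f(\lambda)\exp\{(\lambda^2-1)ES^2/2\}$ over $[0,1]$, we get
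\begin{equation}\label{ode}
\big|f(1)-e^{-ES^2/2}\big|\le\sup_\lambda\big|f'(\lambda)+\lambda f(\lambda)ES^2\big| .
\end{equation}
For each $x$, list the sites of $\Z^d$ by increasing distance from $x$, breaking ties arbitrarily. Let $S_{xy}$ be the sum of $\xi_w$ over the sites $w$ that come after $y$ in this list. Telescoping gives
\[
e^{i\lambda S}-1=\sum_y\Delta_{xy},\qquad\Delta_{xy}=(e^{i\lambda\xi_y}-1)\,e^{i\lambda S_{xy}} .
\]
Since $E\xi_x=0$, we have $f'(\lambda)=i\sum_xE\,\xi_x(e^{i\lambda S}-1)$. Hence
\begin{equation}\label{D}
f'(\lambda)+\lambda f(\lambda)ES^2=i\sum_{x,y}D_{xy},\qquad
D_{xy}=E\,\xi_x\Delta_{xy}-i\lambda f(\lambda)\,E\,\xi_x\xi_y .
\end{equation}

{\it Step ii) Distant pairs, $|x-y|>r$.} The variable $\Delta_{xy}$ depends only on sites at distance at least $|x-y|$ from $x$, and $|\Delta_{xy}|\le|\xi_y|$. Applying (\ref{cov2}) to both terms of $D_{xy}$ gives
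\begin{equation}\label{far}
|D_{xy}|\le C\psi(|x-y|)\,\|\xi_x\|_2\|\xi_y\|_2 .
\end{equation}

{\it Step iii) Close pairs, $|x-y|\le r$.} Put
\[
T_x=\sum_{|w-x|\le2r}|\xi_w|,\qquad W_x=\exp\Big\{i\lambda\sum_{|w-x|>2r}\xi_w\Big\},
\]
and write
\begin{align}
D_{xy}={}&E\,\xi_x(\Delta_{xy}-i\lambda\xi_yW_x)+i\lambda\,E(\xi_x\xi_y)\,E(W_x-e^{i\lambda S})\nonumber\\
&+i\lambda\Cov(\xi_x\xi_y,W_x).\label{three}
\end{align}
Both $S_{xy}$ and $S$ contain every $\xi_w$ with $|w-x|>2r$. So $e^{i\lambda S_{xy}}$ and $e^{i\lambda S}$ differ from $W_x$ by at most $2\min(1,T_x)$. Also $|e^{iu}-1-iu|\le2|u|\min(1,|u|)$ for real $u$. Thus the first term of (\ref{three}) is at most $4E\,m(T_x)$ in modulus. The second is at most
\[
2\,ET_x^2\cdot E\min(1,T_x)\le2E\,m(T_x),
\]
because two nondecreasing functions of one random variable have nonnegative covariance. To the third term we apply (\ref{cov1}), since the sites in $W_x$ are at distance at least $r$ from $\{x,y\}$. Altogether,
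\begin{equation}\label{near}
|D_{xy}|\le6E\,m(T_x)+C\psi(r)\,\|\xi_x\|_2\|\xi_y\|_2 .
\end{equation}

{\it Step iv) Summation.} Let $N$ be the number of sites $z$ with $|z|\le2r$. Then $T_x$ is at most $N$ times its largest term, so
\[
m(T_x)\le N^3\sum_{|w-x|\le2r}m(|\xi_w|),\qquad\sum_xE\,m(T_x)\le N^4L .
\]
Moreover, $\sum_x\|\xi_x\|_2\|\xi_{x+z}\|_2\le K$ for each $z$. Summing (\ref{far}) and (\ref{near}), we bound $\sum_{x,y}|D_{xy}|$ by the right side of (\ref{main}) with $C_r=6N^5$. Now (\ref{ode}) and (\ref{D}) finish the proof.
\end{proof}

\section{Convergence of characteristic functionals}

We prove Proposition \ref{P2}. Apply Lemma \ref{clt} to $\xi_x=(Y_0(x),a_t(x))$, whose sum is $S_t=\langle Y_0,a_t\rangle$. For any $b>0$,
\begin{align*}
K&\le e_0\|a_t\|_{\ell^2}^2,\\
L&\le\|a_t\|_{\ell^2}^2\Big(e_0\,b\,\|a_t\|_{\ell^\infty}+\sup_xE\big[|Y_0(x)|^2;\,|Y_0(x)|>b\big]\Big).
\end{align*}
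By Lemma \ref{decay} and {\bf S4}, $K$ stays bounded and $L\to0$ as $t\to\infty$. The sum over $z$ in (\ref{main}) tends to zero as $r\to\infty$, by (\ref{sum}) and dominated convergence. Letting first $t\to\infty$ and then $r\to\infty$, we obtain
\begin{equation}\label{St}
Ee^{iS_t}-e^{-ES_t^2/2}\to0,\qquad t\to\infty .
\end{equation}

It remains to remove the cutoff. Put $X_t=\langle Y(t),\Psi\rangle$ and $\eta=\int(1-g)\|\rho\|\,d\theta$. By (\ref{var}), (\ref{dual}), (\ref{dom}) and (\ref{at}), uniformly in $t$,
\begin{align*}
E(X_t-S_t)^2&=\int(1-g)^2\,\hat\Psi^*\hat q_t\hat\Psi\,d\theta\le C\eta,\\
|EX_t^2-ES_t^2|&=\Big|\int(1-g^2)\,\hat\Psi^*\hat q_t\hat\Psi\,d\theta\Big|\le C\eta ,
\end{align*}
where $C$ does not depend on $\varepsilon$. Together with (\ref{St}) this gives
\[
\limsup_{t\to\infty}\big|\hat\mu_t(\Psi)-e^{-\cQ_t(\Psi)/2}\big|\le(C\eta)^{1/2}+C\eta .
\]
Finally, $\eta\to0$ as $\varepsilon\to0$, by {\bf ES} and because $\cC_0$ is a null set. This proves Proposition \ref{P2}, and with it Theorem A.\qed

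\section{On the hypotheses}

\subsection{Condition S4 cannot be omitted}

\begin{pro}
For every $d\ge1$ there are $V$ and $\mu_0$ satisfying {\bf E1}--{\bf E5}, {\bf S0}--{\bf S3} and {\bf ES} for which $\mu_t$ has no weak limit.
\end{pro}

\begin{proof}
Take $n=1$ and $\hat V=\omega^2=1+2\sum_j(1-\cos\theta_j)$. Then $\omega$ is positive and analytic on $\T^d$, and its Hessian at $0$ is the identity. So {\bf E1}--{\bf E5} hold and $\cC_0$ is empty. For $u_0=0$,
\[
\dot u(0,t)=\sum_xc_t(x)v_0(x),\qquad\hat c_t=\cos\omega t .
\]
By Lemma \ref{osc}, $\sup_x|c_t(x)|\to0$ and $\sum_xc_t(x)^2=\int\cos^2\omega t\,d\theta\to1/2$. We can therefore choose inductively times $t_k\to\infty$ and disjoint finite sets $A_k$ with
\[
\sum_{x\notin A_k}c_{t_k}(x)^2<1/k .
\]
Let $A=\bigcup_kA_{2k}$, and let the $v_0(x)$ be independent. For $x\in A$ take $v_0(x)$ standard normal. For $x\notin A$ let $v_0(x)$ equal $\pm2^{|x|}$ with probability $\frac124^{-|x|}$ each, and $0$ otherwise. All these variables have mean zero and variance one, so {\bf S0}--{\bf S3} and {\bf ES} hold.

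By the Borel--Cantelli lemma, almost surely only finitely many $v_0(x)$ with $x\notin A$ are nonzero. Their contribution to $\dot u(0,t)$ thus tends to zero. The contribution of $A$ is normal with variance $\sum_{x\in A}c_t(x)^2$. Hence $\dot u(0,t_k)$ tends in law to $N(0,1/2)$ along even $k$, and to $0$ along odd $k$.
\end{proof}

The step of \cite{DKS} that needs an additional hypothesis is the verification of the Lindeberg condition, at the end of Section 8 of that paper.

It is likewise necessary to read {\bf E4} and {\bf E5} for local branches, rather than as excluding only identities between the ordered eigenvalues on the whole torus. Let $d=1$, $u_0=0$, and let all components of $v_0$ equal the same Gaussian white noise. For $\hat V={\rm diag}(2,\,2+\cos\theta)$ the first component is periodic in time. For $\Omega={\rm diag}(2+\cos\theta,\,3+\cos\theta,\,\frac52-\cos\theta)$ one has $E\,\dot u_1(0,t)\dot u_2(0,t)=\frac12\cos t+o(1)$. In neither case does $\mu_t$ converge, although the ordered eigenvalues satisfy no such global identity.

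\subsection{Variants of the theorem}

The first two variants are those noted after Theorem A in \cite{DKS}.

{\it i) Resonant bands.} Condition {\bf E5} may be replaced by the following: if $\sigma\ne\tau$ and $\omega_\sigma+\omega_\tau$ or $\omega_\sigma-\omega_\tau$ is constant on a component of $\cO$, then $\Pi_\sigma\hat q_0^{ij}\Pi_\tau=0$ there for $i,j=0,1$. The corresponding terms of $\hat q_t$ in (\ref{modes}) then vanish on that component, and the proof of Lemma \ref{osc}~{\it i)} applies on the union of the remaining ones. Condition {\bf E5} was used nowhere else.

{\it ii) Rosenblatt mixing.} Define $\alpha_R(r)$ like $\varphi(r)$, but with $|\mu_0(F\cap G)-\mu_0(F)\mu_0(G)|$. Conditions {\bf S3} and {\bf S4} may be replaced by
\[
\sup_xE|Y_0(x)|^{2+\delta}<\infty,\qquad\int_0^\infty r^{d-1}\alpha_R^{\delta/(2+\delta)}(r)\,dr<\infty
\]
with some $\delta>0$. Indeed, Davydov's inequality \cite[Section 1.2.2]{Do} states that
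\[
|\Cov(\xi,\eta)|\le8\,\alpha_R^{1-1/p-1/p'}(r)\|\xi\|_p\|\eta\|_{p'},\qquad1/p+1/p'<1 .
\]
So (\ref{cov2}), (\ref{cov1}) and (\ref{sum}) hold with $\psi=\alpha_R^{\delta/(2+\delta)}$, and with $\|\cdot\|_{2+\delta}$ and $\|\cdot\|_{1+\delta/2}$ in place of $\|\cdot\|_2$ and $\|\cdot\|_1$. With these replacements Lemma \ref{clt} and its proof are unchanged. In Section 6 we still have $K\le C\|a_t\|_{\ell^2}^2$, and {\bf S4} follows from the moment bound.

{\it iii) A Lindeberg condition in place of {\bf S4}.} Under the original condition {\bf E4}, it is enough to assume
\begin{equation}\label{lind}
\sum_{|x|\le R}E\,m\big(R^{-d/2}|Y_0(x)|\big)\to0,\qquad R\to\infty .
\end{equation}
This is the classical Lindeberg condition for the normalized sums of the data over balls. For this refinement alone we use the stationary phase estimate \cite[Chapter VIII, \S3]{Ste}: if $h\in C_0^\infty(\cO)$ and $\det{\rm Hess}\,F\ne0$ on the support of $h$, then $\sup_x|I(t,x)|\le Ct^{-d/2}$.

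By {\bf E4}, the subset of $\cO$ where all Hessians are nondegenerate has full measure. It is also open and symmetric. In (\ref{at}) take an even smooth $g$ with compact support in this set and $0\le g\le1$. The number $\eta$ of Section 6 can still be made arbitrarily small, and $K$ is still bounded. For $t\ge1$ we now have
\[
\|a_t\|_{\ell^\infty}\le Ct^{-d/2},\qquad\sum_x|x|^2|a_t(x)|^2=\int|\nabla\hat a_t|^2d\theta\le Ct^2 .
\]
For any $\gamma\ge1$, the sites with $|x|>\gamma t$ contribute at most $C\gamma^{-2}$ to $L$. The contribution of the other sites tends to zero by (\ref{lind}) with $R=\gamma t$. Hence $L\to0$, and the rest of Section 6 applies.

\section{Appendix: Band crossings}

We prove Lemma \ref{bands}. The number of distinct eigenvalues of a Hermitian matrix is the degree of its minimal polynomial. So $\theta\in\cC_*$ exactly when $1,\hat V(\theta),\dots,\hat V(\theta)^{s-1}$ are linearly dependent. Equivalently, their Gram determinant
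\[
\det\big(\tr\hat V(\theta)^{j+k}\big)_{j,k=0}^{s-1}
\]
vanishes. (This is Hermite's classical way of counting distinct roots.) The determinant is real-analytic on $\T^d$, and it is not identically zero by the choice of $s$. Hence $\cC_*$ is closed and has measure zero.

Let $\theta_0\notin\cC_*$. Take disjoint closed discs centered at the eigenvalues $\omega_\sigma^2(\theta_0)$, with boundaries $\Gamma_\sigma$. For $\theta$ near $\theta_0$ the spectral projections
\[
\frac1{2\pi i}\oint_{\Gamma_\sigma}\big(z-\hat V(\theta)\big)^{-1}dz,\qquad\sigma=1,\dots,s,
\]
are real-analytic in $\theta$ and nonzero. So each disc contains an eigenvalue of $\hat V(\theta)$. It contains only one, since there are at most $s$ distinct eigenvalues in all. These projections are therefore the $\Pi_\sigma(\theta)$, and $\omega_\sigma^2=\tr(\hat V\Pi_\sigma)/\tr\Pi_\sigma$ is real-analytic as well.\qed

\end{document}
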